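\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand\CC{{\mathbb C}}
\newcommand\E{\mathcal{E}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\g{{\mathfrak g}}
\newcommand\p{\partial}
\newcommand\ve{\varepsilon}
\newcommand\la{\lambda}
\newcommand\II{\mathrm{II}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Elastic waves and integrability]{Elastic wave interaction\\ and dispersionless integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive dispersionless Lax pairs from the dynamics of waves. Consider a determined PDE system of any order whose characteristic determinant is irreducible and defines a non-developable hypersurface, and whose waves refract one another. We prove that it has a Lax pair if and only if the interaction of at most three formal high frequency waves never generates a new one. The same then holds for any number of waves. The characteristic variety may have any degree: its ruling and the zero-curvature condition are both consequences.

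For scalar second order equations with symbol of rank at least 4 no assumption on refraction is needed: the waves interact elastically exactly when the equation is contact linearizable, or has zero curvature and is not contact equivalent to a semilinear one. We also prove that, for the translation invariant refracting systems to which the method of hydrodynamic reductions applies, that method is equivalent to the existence of a Lax pair.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

For PDEs with a quadratic characteristic variety, the existence of a dispersionless Lax pair (dLp) is a curvature condition on solutions. Calderbank and Kruglikov \cite{CK} identified it with the Einstein--Weyl property in 3D and with self-duality in 4D. Kruglikov and Makhmali \cite{KM} found the corresponding condition for subconformal structures in 5D. These results take the Lax pair as the definition of integrability. They leave open whether it is forced by the behaviour of solutions, and hence whether its restrictions, such as the bound 4 on the rank of the symbol, are restrictions on integrability itself.

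The standard test based on solutions is the method of hydrodynamic reductions \cite{FKh}, which requires translation invariance. Its agreement with the Lax property was verified by computation for several classes of equations \cite{FK,DFKN,FKN}. The lack of a conceptual reason for this agreement is pointed out in \cite{C}, and in \cite[\S5]{KM} it is expected that zero-curvature systems in 5D pass the test.

In this paper we characterize Lax integrability by a property of solutions that requires no symmetry: interacting waves produce no new waves. We then deduce the equivalence with the hydrodynamic test.

\subsection{Waves on solutions}

Consider a system of $m$ equations of order $\ell$ for $m$ functions on a manifold $M$ of dimension $d$,
\[
\E:\quad F(x,u,\p u,\dots,\p^\ell u)=0 .
\]
Let $L$ be its linearization at a solution $u$ and $\sigma(\xi)$ the symbol of $L$. Put $H=\det\sigma$, and let $\Sigma=\{H=0\}\subset T^*M$ be the characteristic cone. At a smooth point $\xi$ of a fiber of $\Sigma$, let $\II_\xi$ be the restriction of the Hessian $H_{\xi\xi}$ to the tangent hyperplane $T_\xi\Sigma\subset T^*_xM$. Its rank is the rank of the Gauss map, and $\xi\in\ker\II_\xi$. We assume throughout:
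\begin{equation}\label{H}
\text{at each point of $\E$ the polynomial $H$ is irreducible, and }\operatorname{rank}\II_\xi\ge2\text{ for generic }\xi .
\end{equation}
This implies $d\geq4$. For a quadric it means that the rank is at least 4.

A \emph{wave} on $u$ is a formal solution $v=e^{k\varphi}\sum_{j\ge0}k^{-j}a^{(j)}(x)$ of $Lv=0$, where $d\varphi$ is a smooth point of $\Sigma$ and $a^{(0)}\ne0$; see \cite{La}. A \emph{series} is a formal sum $\sum_{j\le j_0}c_j$ whose terms $c_j$ are rational and homogeneous of degree $j$ in frequencies $k_1,\dots,k_n$, and meromorphic in all other variables.

Take waves $v_i=e^{k_i\varphi_i}a_i$, $1\le i\le n$, and commuting parameters $\ve_i$ with $\ve_i^2=0$. For $I\subset\{1,\dots,n\}$ write
\[
\ve_I=\prod_{i\in I}\ve_i,\qquad \Phi_I=\sum_{i\in I}k_i\varphi_i,\qquad \zeta_I=d\Phi_I .
\]
Suppose that $H(\zeta_I)\not\equiv0$ for $|I|\ge2$, as is generically the case. Then $\E$ has a unique formal solution
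\begin{equation}\label{sup}
u_\ve=u+\sum_{I\ne\emptyset}\ve_I\,e^{\Phi_I}a_I
\end{equation}
in which the $a_I$ are series and $a_{\{i\}}=a_i$. It is found recursively by inverting $\sigma(\zeta_I)$. We call it the \emph{superposition} of the waves.

\begin{definition}
The superposition is \emph{elastic} if every term of every $a_I$ is a Laurent polynomial in $k_1,\dots,k_n$. The system satisfies the \emph{$n$-wave condition} if all superpositions of at most $n$ waves, on all solutions, are elastic.
\end{definition}

Any other pole in the frequencies lies on a resonance $H(\zeta_I)=0$, where the interaction excites a new wave with covector $\zeta_I$. Poles whose position does not depend on the frequencies are allowed.

A Lax pair built from the symbol says nothing about an equation such as $\Box u=f(u)$, whose rays do not feel the solution. We separate such equations as follows. Let $G=\{H,\cdot\}$ be the bicharacteristic vector field on $\Sigma$. Let $h(v)=\delta_vH|_\Sigma$ be the variation of $H$ under $u\mapsto u+\ve v$. This is a linear differential operator in $v$. Its coefficients lie in the field $\mathbb K$ of functions on $\Sigma$ that are rational in $\xi$ and meromorphic in a finite jet of the solution.

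\begin{definition}
The system is \emph{transparent} if $h=G\circ\cX+\cY\circ L$ for some differential operators $\cX,\cY$ with coefficients in $\mathbb K$. Otherwise it is \emph{refracting}.
\end{definition}

Thus transparency means that $\delta_vH$ is a total derivative along rays. It is decided by a finite division algorithm (Proposition \ref{Pref}).

Finally, a \emph{ruling} is a family of 2-planes $\Pi_\la\subset TM$, depending on $j^\ell u$ and a parameter $\la$, whose annihilators $\Pi_\la^\perp$ sweep out an open subset of $\Sigma$. A \emph{dLp} is a lift of a ruling to a rank 2 distribution $\hat\Pi$ on the space $\hat M$ with coordinates $(x,\la)$, which is Frobenius integrable on every solution. By \cite[Theorem 1]{CK}, every Lax pair in the sense of that paper has this form if its planes move with $\la$. For a quadric of rank 4, the existence of a dLp means half-flatness in 4D. In 5D, when the distribution is contact, it means compatibility together with the condition $W=0$ of \cite{KM}.

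\subsection{An example}

Consider the 5D equation discussed in \cite[\S3.5]{KM},
\[
u_5u_{13}-u_3u_{15}+u_5u_{24}-u_4u_{25}=0 .
\]
On the solution $u=x^5$ we have $H=\xi_1\xi_3+\xi_2\xi_4$. Take plane waves with covectors
\[
\xi=(\xi_1,\xi_2,\la\xi_2,-\la\xi_1,\xi_5),\qquad \eta=(\eta_1,\eta_2,\mu\eta_2,-\mu\eta_1,\eta_5)
\]
and unit amplitudes, and put $D=\xi_2\eta_1-\xi_1\eta_2$. Then
\[
H(k_1\xi+k_2\eta)=k_1k_2(\la-\mu)D,\qquad a_{12}=\frac{k_2\la\eta_5-k_1\mu\xi_5}{\la-\mu}.
\]
The two factors $\la-\mu$ and $D$ correspond to the two rulings of the quadric. The factor $D$ cancels, and the remaining pole singles out the ruling that carries the Lax pair. We will show that the 3-wave condition always forces such a cancellation, at all orders in the frequency, and that the cancellation forces zero curvature.

\subsection{Main results}

\begin{theorem}\label{Th1}
For a refracting system satisfying \eqref{H} the following are equivalent:
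\begin{itemize}
\item[(i)] the $3$-wave condition holds;
\item[(ii)] the $n$-wave condition holds for every $n$;
\item[(iii)] the system has a dispersionless Lax pair.
\end{itemize}
In this case $\II$ has rank exactly $2$.
\end{theorem}

For scalar second order equations we can also treat the transparent case. Call such an equation \emph{semilinear} if it has the form $g^{ij}(x)u_{ij}=f(x,u,\p u)$.

\begin{theorem}\label{Th2}
Near a generic point, a scalar second order PDE with symbol of rank at least $4$ satisfies the $3$-wave condition if and only if one of the following holds:
\begin{itemize}
\item[(a)] it is contact equivalent to a linear equation;
\item[(b)] it is not contact equivalent to a semilinear equation, its symbol has rank $4$, and it has a dispersionless Lax pair.
\end{itemize}
In both cases all $n$-wave conditions hold. If the rank is at least $5$, or if the equation is real and its symbol is Lorentzian, then only {\rm(a)} occurs.
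\end{theorem}

The hydrodynamic test applies to systems of the form
\begin{equation}\label{hom}
F(U)=0\qquad\text{or}\qquad\sum_{|\alpha|=\nu+1}A^\alpha(U)\,\p^\alpha u=0,\qquad\text{where }U=\p^\nu u .
\end{equation}
These include determined systems of hydrodynamic type, equations of Hirota type and quasilinear wave equations $g^{ij}(\p u)u_{ij}=0$.

\begin{theorem}\label{Th3}
A refracting system \eqref{hom} satisfying \eqref{H} is integrable by the method of hydrodynamic reductions if and only if it has a dispersionless Lax pair.
\end{theorem}

For $d=5$ this confirms the expectation of \cite{KM} for the systems considered here, and gives the converse as well.

Several ingredients have a history. Vanishing of resonant interactions is the necessary condition for integrability of Zakharov and Schulman \cite{ZS}. New singularities from triple interactions of semilinear waves are studied in \cite{RR,SW}. On a flat background, \eqref{sup} is the perturbiner of Rosly and Selivanov \cite{RS}, who computed it for self-dual fields by twistor methods. Tree amplitudes of such fields vanish for generic momenta, though not for all \cite{GLS}. For chiral vertices in flat 4D space, vanishing of the four-point amplitude is related to a Jacobi identity, see \cite{Sr}. Our use of a product of residues is in the spirit of the four-particle test \cite{BC}. Treating an extra characteristic speed of a reduction as a spectral parameter is an idea from the 3D theory \cite{OS}. We know of no earlier result that derives a Lax pair from the absence of wave production for a general class of PDEs.

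\smallskip

{\bf Structure of the paper.} Section \ref{S2} describes the geometry of the characteristic cone. Theorem \ref{Th1} is proved in Section \ref{S3}, and Theorems \ref{Th2} and \ref{Th3} in Section \ref{S4}. Section \ref{S5} lists the cases that remain open.

\smallskip

{\bf Conventions.} All data are local and holomorphic, $\E$ is connected, and real analytic equations are complexified. Generic means outside a proper analytic subset. The Poisson bracket is $\{f,g\}=f_\xi\cdot g_x-f_x\cdot g_\xi$, with total derivatives in $x$. A series is holomorphic if all its terms are. Its \emph{polar part} along a hypersurface is its class modulo series that have no pole there.

\section{Geometry of the characteristic cone}\label{S2}

\subsection{Tangent sections}

Put
\[
s(\xi,\eta)=H_\xi(\xi)\cdot\eta,\qquad V_\xi=\Sigma\cap T_\xi\Sigma=\{\eta\in\Sigma: s(\xi,\eta)=0\}.
\]
The cone $V_\xi$ has pure dimension $d-2$. Let $V$ be the variety of pairs $(\xi,\eta)$ with $\xi$ generic and $\eta\in V_\xi$.

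\begin{lemma}\label{Lsec}
Fix a point of $\E$ and a proper subvariety $S\subset\Sigma$. For generic $\xi$, no component of $V_\xi$ lies in $S$, and $V_\xi$ is generically reduced.
\end{lemma}

\begin{proof}
Enlarge $S$ to contain the singular points and the points where the rank of $\II$ drops. If the first claim fails, all tangent hyperplanes contain one fixed component of $S$ of dimension $d-2$. They then lie in a pencil, contrary to \eqref{H}. If $V_\xi$ is not reduced along a component, then $T_\eta\Sigma=T_\xi\Sigma$ along it. The Gauss map is then constant on a hypersurface not contained in $S$, again contrary to \eqref{H}.
\end{proof}

\begin{lemma}\label{Ldiv}
Let $r(\eta)$ be a row of homogeneous polynomials of equal degree over $\mathbb K$. If $r(\eta)$ annihilates $\ker\sigma(\eta)$ for generic $\eta\in\Sigma$, then $r=r''\sigma$. If it does so at generic points of all components of $V_\xi$, then $r=s\,r'+r''\sigma$. Here $r',r''$ are rows of homogeneous polynomials.
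\end{lemma}

\begin{proof}
The module $\mathcal N=\mathbb K[\eta]^m/\mathbb K[\eta]^m\sigma$ has a free resolution of length one, so it is Cohen--Macaulay with support $\Sigma$. Hence $\mathcal N/s\mathcal N$ is Cohen--Macaulay too, and neither module has embedded primes. By \eqref{H} and Lemma \ref{Lsec}, the localization of either module at a minimal prime of its support is the line dual to $\ker\sigma(\eta)$. So the class of $r$ vanishes at every associated prime, and is zero.
\end{proof}

The next lemma will produce the ruling.

\begin{lemma}\label{Lnull}
Let $\xi$ be generic and let $C_1,C_2$ be components of $V_\xi$, possibly equal. Suppose that, on a nonempty open subset of $C_1\times C_2$, we have $\II_\xi(\eta_1,\eta_2)=0$ whenever the forms $\II_\xi(\eta_1,\cdot)$ and $\II_\xi(\eta_2,\cdot)$ are independent. Then $\II_\xi$ has rank $2$, and $C_1=C_2$ is one of its two null hyperplanes. In particular $\xi\in C_1$.
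\end{lemma}

\begin{proof}
Let $N=\ker\II_\xi$. Since $\dim N\le d-3$, neither $C_i$ lies in $N$. Note also that a linear subspace of $\Sigma$ through $\xi$ is null for $\II_\xi$.

If the two forms are always dependent, both $C_i$ lie in the preimage of one line of $T_\xi\Sigma/N$. By dimension they coincide with this preimage and the rank is 2. The preimage contains $\xi$, so it is null.

Otherwise $\II_\xi(C_1,C_2)=0$. If $C_1$ and $N$ spanned $T_\xi\Sigma$, we would get $C_2\subset N$. So $C_1$ is a hyperplane containing $N$, hence null. Then the rank is 2, and $C_1$ is its own orthogonal complement. Thus $C_2=C_1$.
\end{proof}

\subsection{Refraction}\label{S22}

We let all data depend on parameters. A family of solutions $u(x;\tau)$ with waves of phases $\varphi_i(x;\tau,\theta_i)$ is \emph{complete} if
\begin{itemize}
\item $z=(x,\tau)\mapsto j^N_xu$ is a submersion to the prolonged equation, for a sufficiently large $N$;
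\item each map $\theta_i\mapsto\eta_i=d_x\varphi_i$ is a local biholomorphism to the fiber $\Sigma_z$.
\end{itemize}
Any given solution and waves belong to a complete family. Indeed, add polynomials to the Cauchy--Kovalevskaya data of $u$, add linear functions to the Cauchy data of $\varphi_i$, and keep the initial data of the transport equations.

Each term of $a_I$ is a polynomial in $k$ with holomorphic coefficients, divided by a product of the $k_i$ and the $H(\zeta_J)$. So if it is a Laurent polynomial for generic values of the parameters, its degrees are bounded. By interpolation its coefficients are then holomorphic wherever no $H(\zeta_J)$, $|J|\ge2$, vanishes identically in $k$. Thus the $n$-wave condition is equivalent to elasticity at generic points of complete families.

For a wave $v=e^{k\varphi}a$ define its \emph{delay} $\chi$, a series on $\Sigma$, by
\begin{equation}\label{delay}
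G(e^{k\varphi}\chi)=-h(v).
\end{equation}
Since $G(e^{k\varphi}\chi)=e^{k\varphi}(ks\chi+G\chi)$ with $s=s(\xi,d\varphi)$, the delay exists and is unique. Its poles lie on $s=0$.

\begin{proposition}\label{Pref}
There is a decomposition
\begin{equation}\label{dec}
h=G\circ\cX+\cY\circ L+\rho
\end{equation}
in which either $\rho=0$, or the principal symbol $\rho_0(\xi,\eta)$ of $\rho$ is nonzero on $\ker\sigma(\eta)$ along some component of $V$. For any decomposition of the second kind, the delay of a complete family has a pole along that component. In particular, the second case occurs exactly when $\E$ is refracting.
\end{proposition}

\begin{proof}
Start with $\rho=h$. The principal symbol of $G\circ\cX$ is $s$ times that of $\cX$. So, as long as $\rho_0$ annihilates $\ker\sigma$ on all of $V$, Lemma \ref{Ldiv} lowers the order of $\rho$. Now
\[
G\bigl(e^{k\varphi}\chi+\cX(v)\bigr)=-\rho(v),
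\]
and $\cX(v)$ is holomorphic at generic points of $V$. If $\rho=0$, then $\chi$ has no pole along $V$. In the second case the leading term of $\chi+e^{-k\varphi}\cX(v)$ is a power of $k$ times $-\rho_0a^{(0)}/s$, which has a pole.
\end{proof}

\subsection{Rulings and their curvature}\label{S23}

Let $\Pi=\langle X,Y\rangle$ be a ruling and $\tilde\Sigma=\{(z,\la,\xi):\xi\in\Pi_\la^\perp\}$. Consider the following linear forms on $\Pi^\perp_\la$:
\[
q_X=\langle\xi,\p_\la X\rangle,\qquad q_Y=\langle\xi,\p_\la Y\rangle,\qquad q_0=\langle\xi,[X,Y]\rangle .
\]
The map $\tilde\Sigma\to\Sigma$ is an immersion where $(q_X,q_Y)\neq0$, and the Gauss map is $[q_YX-q_XY]$. By \eqref{H} the forms $q_X,q_Y$ are independent for generic $\la$, and $\II$ has rank 2.

Extend $\la$ locally to a function on $T^*M$. Then $q_Y\langle\xi,X\rangle-q_X\langle\xi,Y\rangle$ is a defining function of $\Sigma$, and its differential along $\Sigma$ does not involve $d\la$. Using it in place of $H$ multiplies $G$ and $h$ by the same factor, so it does not change \eqref{delay}. With this choice,
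\begin{equation}\label{ruled}
\begin{gathered}
G=q_Y\{\langle\xi,X\rangle,\cdot\}-q_X\{\langle\xi,Y\rangle,\cdot\}-q_0\,\p_\la,\\
h(v)=q_Y\langle\xi,\delta_vX\rangle-q_X\langle\xi,\delta_vY\rangle,\qquad
s=q_Y\langle\eta,X\rangle-q_X\langle\eta,Y\rangle .
\end{gathered}
\end{equation}
The brackets are taken at fixed $\la$, and the coefficient of $\p_\la$ follows from tangency to $\tilde\Sigma$. These expressions are holomorphic on all of $\tilde\Sigma$. The field $G$ raises the degree in $\xi$ by one, and $h(v)$ is quadratic in $\xi$. Hence the delay is homogeneous of degree one in $\xi$.

The projection of $G$ to $\hat M$ is $T(\xi)=q_YX-q_XY-q_0\p_\la$. It is linear in $\xi$. Let $E=T(\Pi_\la^\perp)$, a distribution of rank 2 or 3.

\begin{lemma}\label{Llift}
On a given solution, $\Pi$ has an integrable lift if and only if $\p_\la$ does not belong to the involutive closure of $E$. The lift is then $E=\langle\hat X,\hat Y\rangle$, and for every vector field $Z$ on $\hat M$
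\begin{equation}\label{GZ}
G\langle\xi,Z\rangle=q_Y\langle\xi,[\hat X,Z]\rangle-q_X\langle\xi,[\hat Y,Z]\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat X=X+\alpha\p_\la$ and $\hat Y=Y+\beta\p_\la$. Then $\langle\xi,[\hat X,\hat Y]\rangle=q_0+\alpha q_Y-\beta q_X$. This vanishes on $\Pi_\la^\perp$ exactly when $T(\xi)=q_Y\hat X-q_X\hat Y$. So an integrable lift equals $E$. If $E$ has rank 3, it contains $\p_\la$. If it has rank 2, then $[E,E]\subset E+\langle\p_\la\rangle$. This proves the first claim. For $Z$ tangent to $M$, formula \eqref{GZ} follows from \eqref{ruled}. For $Z$ proportional to $\p_\la$ both sides vanish.
\end{proof}

When $E$ has rank 2 it is the normal lift of \cite{CK,KM}. By the lemma, the existence of a dLp over $\Pi$ is an identity in $(j^{\ell+2}u,\la)$, the \emph{zero-curvature condition}. The $(d-2)$-planes in a fiber of $\Sigma$ form an algebraic variety. So a local ruling continues to an irreducible algebraic curve of planes covering the fiber, and the identity continues with it. We may therefore use a dLp near any generic point of $\Sigma$.

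\section{Proof of the main theorem}\label{S3}

We prove (i)$\Rightarrow$(iii) in Sections \ref{S31}--\ref{S32} and (iii)$\Rightarrow$(ii) in Section \ref{S33}. The implication (ii)$\Rightarrow$(i) is trivial.

\subsection{Rays in the field of two waves}\label{S31}

Let $u_\ve$ be a superposition of two waves, and $H_\ve=H+\ve_1h_1+\ve_2h_2+\ve_1\ve_2h_{12}$ its characteristic determinant. Let $\psi$ be a third phase in general position, and put $\xi=d\psi$ and $s_i=s(\xi,\eta_i)$. The eikonal equation $H_\ve(d\psi_\ve)=0$ has a unique solution
\[
\psi_\ve=\psi+\ve_1\psi_1+\ve_2\psi_2+\ve_1\ve_2\psi_{12},\qquad\psi_I=e^{\Phi_I}\chi_I,
\]
with series $\chi_I$. When $\psi$ varies in a complete family, these are series on $\Sigma$ and $G=H_\xi\cdot\p_x$. Then $\chi_i$ is the delay of $v_i$, and
\begin{equation}\label{eik}
G\psi_{12}+H_{\xi\xi}(d\psi_1,d\psi_2)+(h_1)_\xi\cdot d\psi_2+(h_2)_\xi\cdot d\psi_1+h_{12}=0 .
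\end{equation}

\begin{lemma}\label{Leik}
Under the $3$-wave condition the terms of $\chi_{12}$ are Laurent polynomials in $k_1,k_2$. In particular they have no pole along $k_1s_1+k_2s_2=0$.
\end{lemma}

\begin{proof}
Take a wave $v_3=e^{\kappa\psi}a_3$. The coefficient $w$ of $\ve_3$ in the triple superposition solves $L_\ve w=0$, where $L_\ve$ is the linearization at $u_\ve$.

We construct a second solution $w'=e^{\kappa\psi_\ve}\sum_j\kappa^{-j}b^{(j)}$, equal to $v_3$ at $\ve=0$. Write $e^{-\kappa\psi_\ve}L_\ve e^{\kappa\psi_\ve}=\sum_p\kappa^{\ell-p}L_p$, where $L_p$ has order at most $p$. The matrix $L_0$ has zero determinant and an invertible minor of size $m-1$. As usual \cite{La}, the equations $\sum_pL_pb^{(j-p)}=0$ determine $b^{(j)}$ modulo $\ker L_0$ algebraically. The remaining component satisfies a transport equation whose principal part at $\ve=0$ is $G$.

On the coefficients of $\ve_Ie^{\Phi_I}$, $I\ne\emptyset$, the transport operator is invertible, and its inverse lowers the degree in $(k_1,k_2)$ by one. So at $\ve=0$ the operators expressing $b^{(j)}$ through $b^{(j-p)}$ raise this degree by at most $p$. Their nilpotent parts add a bounded amount and act at most twice. Hence $b^{(j)}$ has degree at most $j+\mathrm{const}$.

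Consequently the coefficients of both $w$ and $w'$ are formal sums of terms of decreasing total degree in $(k_1,k_2,\kappa)$, each term being a Laurent series in $\kappa^{-1}$. For $I\neq\emptyset$ the matrix $\sigma(\kappa\,d\psi+\zeta_I)$ is invertible over such Laurent series. Induction on $I$ gives $w=w'$.

Choose a nonzero component $v_3^c$ of $v_3$. Then $\psi_\ve-\psi$ is the coefficient of $\kappa$ in $\log(w^c/v_3^c)$. This logarithm is a finite sum, and the terms of $w$ are Laurent polynomials by elasticity. The claim follows.
\end{proof}

Fix a complete family of waves with delay $\chi$. For generic $(z,\xi)$, call a component of $V_\xi$ \emph{active} if $\chi$ has a pole at $(z,\xi,\eta)$ for $\eta$ in a nonempty open subset of that component.

\begin{proposition}\label{Pchir}
Under the $3$-wave condition $V_\xi$ has at most one active component. If it has one, this component is a null hyperplane of $\II_\xi$, which has rank $2$.
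\end{proposition}

\begin{proof}
Take $v_1,v_2$ from two copies of the family. Consider a point $(z,\xi,\eta_1,\eta_2)$ where $\eta_1,\eta_2$ are generic poles on active components and the forms $\II_\xi(\eta_i,\cdot)$ are independent. By Lemma \ref{Lnull} it suffices to show that $\II_\xi(\eta_1,\eta_2)=0$.

These two forms are the differentials of $s_1,s_2$ in $\xi$. So $\{s_1=s_2=0\}$ is smooth and projects submersively to the pairs $(\eta_1,\eta_2)$. By continuity we may assume that this pair is generic. Choose $k_1,k_2\neq0$ with $H(\zeta_{12})\ne0$. Near the resulting point $H_\ve$ is holomorphic and $\chi_i$ has poles only on $s_i=0$. By Lemma \ref{Leik}, $\chi_{12}$ has poles only on $s_1s_2=0$.

The first singular term of $\chi_1$ need not be its leading term, so we remove the terms preceding it. Extend their sum holomorphically off $\Sigma$, multiply it by $e^{k_1\varphi_1}$ and call the result $f$. The substitution
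\[
\psi_\ve\mapsto\psi_\ve-\ve_1f(x,d\psi_\ve),\qquad H_\ve\mapsto H_\ve+\ve_1\{H_\ve,f\}
\]
preserves the eikonal equation, because $\ve_1^2=0$. It also preserves the properties listed in the previous paragraph. Now the leading term of $\chi_1$, of degree $n_1$ say, has a pole. The terms of $h_1$ of degree above $n_1+1$ vanish on $\Sigma$. We remove them by multiplying $H_\ve$ by a holomorphic factor $1+\ve_1f'$. Then we do the same for the second wave.

After this, $e^{-k_i\varphi_i}h_i$ has a leading term $h_i^0$ of degree $n_i+1$. The leading term of $\chi_i$ is $-h_i^0/(k_is_i)$, and $h_i^0\not\equiv0$ on $s_i=0$.

The three middle summands of \eqref{eik} have degree at most $n_1+n_2+2$. So the terms of $\chi_{12}$ of degree above $n_1+n_2+1$ can have poles only on $k_1s_1+k_2s_2=0$, and are therefore holomorphic. For the term $c$ of degree $n_1+n_2+1$, equation \eqref{eik} gives
\[
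(k_1s_1+k_2s_2)\,c+\frac{H_{\xi\xi}(\eta_1,\eta_2)\,h_1^0h_2^0}{s_1s_2}=\frac{A_1}{s_1}+\frac{A_2}{s_2}
\]
with holomorphic $A_1,A_2$. Multiply by $s_1s_2$ and restrict to the hypersurface $k_1s_1+k_2s_2=0$, along which $c$ has no pole. Then let $s_1\to0$. We obtain
\[
\II_\xi(\eta_1,\eta_2)\,h_1^0\,h_2^0=0\quad\text{on }\{s_1=s_2=0\}.
\]
Each $h_i^0$ is independent of the other wave, so it does not vanish identically on this manifold. Hence $\II_\xi(\eta_1,\eta_2)=0$.
\end{proof}

\subsection{Construction of the Lax pair}\label{S32}

Assume (i). Since $\E$ is refracting, Proposition \ref{Pref} provides a family of waves with an active component $P_\xi$ for an open set of $(z,\xi)$.

\smallskip

\emph{Step 1: the ruling.} By Proposition \ref{Pchir}, $P_\xi\subset\Sigma$ is one of the two null hyperplanes of $\II_\xi$. So it depends only on $(j^\ell u,\xi)$. It is also a null hyperplane at each nearby point $\xi'\in P_\xi$, whence $P_{\xi'}=P_\xi$ by continuity. Thus the $P_\xi$ form a ruling $\Pi^\perp_\la$.

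\smallskip

\emph{Step 2: the delay is linear on the ruling.} Restrict the family to a neighbourhood of a generic point $\eta\in P_\xi$, and define $\la_1$ by $d\varphi\in\Pi_{\la_1}^\perp$. For $\la$ near $\la_1$, formula \eqref{ruled} gives $s=(\la-\la_1)s'$, where $s'$ is linear in $\xi$ and
\[
s'|_{\la=\la_1}=q_Y(\xi)q_X(\eta)-q_X(\xi)q_Y(\eta).
\]
Both hypersurfaces $\{\la=\la_1\}$ and $\{s'=0\}$ are irreducible. As $\eta$ varies, each sweeps out an open subset of $\tilde\Sigma$.

The delay has a pole along the first hypersurface, so the plane of the ruling is active at every generic $\xi$. At a generic point of the second, $\eta$ lies on a different component of $V_\xi$. By Proposition \ref{Pchir} there is no pole there. Hence for $\la\ne\la_1$ the terms of $\chi$ are holomorphic on all of $\Pi_\la^\perp$. Being homogeneous of degree one, they are linear:
\[
\chi=\langle\xi,Z\rangle .
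\]
Here $Z$ is a series of sections of $TM/\Pi$ with a nonzero polar part $[Z]$ along $\la=\la_1$.

\smallskip

\emph{Step 3: zero curvature.} Since $h(v)$ is holomorphic, $P=e^{k\varphi}[Z]$ satisfies $G\langle\xi,P\rangle=0$. Choose linear coordinates $\xi_a$ on $\Pi^\perp$, and write $\langle\xi,P\rangle=\sum\xi_aP^a$ and $T(\xi)=\sum\xi_aT_a$. The equation becomes
\begin{equation}\label{kill}
T_aP^b+T_bP^a=\sum_ec^{ab}_eP^e .
\end{equation}
Its coefficients lie in the field $K$ of meromorphic germs in $(z,\la)$. They do not involve the parameters of the wave. Since $\la_1$ varies with those parameters, no nonzero element of $K$ has a zero or a pole along $\la=\la_1$. So polar parts form a module over the differential operators with coefficients in $K$.

We use Gabber's theorem \cite{Ga}: \emph{let $\mathcal R$ be a filtered $\mathbb Q$-algebra with $\operatorname{gr}\mathcal R$ commutative and Noetherian, and let $\mathcal M$ be a finitely generated module with a good filtration. Then the radical of the annihilator of $\operatorname{gr}\mathcal M$ is closed under the Poisson bracket.}

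Let $\mathfrak F$ be the $K$-span of the $T_a$ and their iterated brackets. Let $\mathcal R$ be the ring of operators generated by $K$ and $\mathfrak F$, so that $\operatorname{gr}\mathcal R$ is a quotient of $\operatorname{Sym}_K\mathfrak F$. Let $\mathcal M$ be the $\mathcal R$-module with generators $P^a$ and relations \eqref{kill}.

In $\operatorname{gr}\mathcal M$ we have $T_aP^a=0$ and $T_a^2P^b=-T_bT_aP^a=0$, without summation. So the radical contains all the $T_a$, and by Gabber's theorem it contains $\mathfrak F$. Therefore $\dim_K\mathcal M<\infty$.

Suppose that $\p_\la\in\mathfrak F$. Then each $P^a$ satisfies a monic linear ODE in $\la$ with coefficients in $K$. But $\p_\la$ commutes with $e^{k\varphi}$ and raises the order of every pole along $\la=\la_1$ by exactly one. This forces $P=0$, a contradiction. Hence $\p_\la\notin\mathfrak F$, and Lemma \ref{Llift} gives the zero-curvature condition. It holds on all solutions because the family is complete. This proves (i)$\Rightarrow$(iii).

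\subsection{A Lax pair makes all superpositions elastic}\label{S33}

Let $\hat\Pi=\langle\hat X,\hat Y\rangle$ be a dLp. Normalize the generators to be dual to $dx^1,dx^2$, for suitable coordinates. Then $[\hat X,\hat Y]=0$. This is an identity on the prolonged equation, so the fields $\hat X_\ve,\hat Y_\ve$ of any superposition commute as well.

Let $t$ be a first integral of $\hat\Pi$ on $u$. The equation $\hat X_\ve t_\ve=0$ has a unique solution $t_\ve=t+\sum\ve_Je^{\Phi_J}t_J$ with series $t_J$, obtained by dividing by the functions $X\Phi_J$. The expression $\hat Y_\ve t_\ve$ is annihilated by $\hat X_\ve$ and vanishes at $\ve=0$, so it is zero. Thus \emph{the same $t_\ve$ is obtained by dividing by the functions $Y\Phi_J$.}

\smallskip

\emph{One wave.} Take $d-1$ independent first integrals $t^c$, and define $Z$ modulo $\hat\Pi$ by $Zt^c=e^{k\varphi}t^c_1$. Then, modulo $\hat\Pi$,
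\begin{equation}\label{var}
[\hat X,Z]\equiv-\delta_v\hat X,\qquad[\hat Y,Z]\equiv-\delta_v\hat Y .
\end{equation}
By \eqref{ruled} and \eqref{GZ} we get $\langle\xi,Z\rangle=e^{k\varphi}\chi$. So the delay is holomorphic unless $X\varphi=Y\varphi=0$. By Proposition \ref{Pref}, the component on which $\rho_0|_{\ker\sigma}\ne0$ must be
\[
V^\Pi=\{(\xi,\eta):\xi,\eta\in\Pi_\la^\perp\text{ for the same }\la\}.
\]

\smallskip

\emph{Several waves.} Suppose that a complete family of superpositions is not elastic. Take a minimal $I$ for which $a_I$ has a term that is not a Laurent polynomial, and write $\zeta=\zeta_I$. Then $a_I$ has a pole along a hypersurface $S$ in the space of $(z,\eta_i,k_i)$, at whose generic point $p$ all $k_i\neq0$ and $(z,\eta_i)$ is generic. The series $a_J$, $J\subsetneq I$, are holomorphic at $p$, so $S\subset\{H(\zeta)=0\}$.

For $|J|\ge2$ the map $(\eta_i)_{i\in J}\mapsto\zeta_J$ is a submersion at $p$, since the hyperplanes $T_{\eta_i}\Sigma$ are distinct. Hence $H(\zeta)$ is a local equation of $S$, and $\zeta(p)$ is a generic point of $\Sigma$. Let $\Pi^\perp_{\la_0}$ be the plane of the ruling through $\zeta(p)$.

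We claim that $\zeta_J(p)\notin\Pi^\perp_{\la_0}$ for $\emptyset\ne J\subsetneq I$. Otherwise $\zeta_J$ and $\zeta_{I\setminus J}$ would span a subspace of $\Sigma$. For $|I|=2$ this contradicts the genericity of the $\eta_i$. For $|I|>2$ it is a condition of codimension at least 2, so it cannot hold along $S$. Indeed, if $I\setminus J=\{i\}$ it requires $\zeta_J\in V_{\eta_i}$, and the case $|J|=1$ is symmetric. If both sets have at least two elements, it requires two independently varying covectors to lie in $\Sigma$.

After a constant linear change of $\hat X,\hat Y$, all the functions $X\Phi_J$ and $Y\Phi_J$ with $\emptyset\neq J\subsetneq I$ are therefore nonzero at $(p,\la_0)$. So the corresponding $t_J$ are holomorphic there. Near this point the poles of $t_I$ lie in $S\cup\{X\Phi_I=0\}$, and also in $S\cup\{Y\Phi_I=0\}$. The functions $X\Phi_I,Y\Phi_I$ have independent differentials. Hence $t_I$ has poles only on $S$.

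Pass to polar parts along $S$. Put $w=e^{\Phi_I}[a_I]\neq0$, and define $Z$ by $Zt^c=e^{\Phi_I}[t_I^c]$. All contributions of proper subsets of $I$ disappear. So $Lw=0$, and \eqref{var} holds with $w$ in place of $v$. By \eqref{dec}, near a generic $\xi\in\Pi_{\la_0}^\perp$,
\begin{equation}\label{pol}
Gy=-\rho(w),\qquad\text{where }y=\langle\xi,Z\rangle+\cX(w).
\end{equation}

The leading term of $[a_I]$ is annihilated by $\sigma(\zeta)$, hence by $H(\zeta)$. So it equals $A/H(\zeta)$, where $A|_S$ is a nonzero section of $\ker\sigma(\zeta)$. Multiplication by $s=s(\xi,\zeta)$ is injective on polar parts. The leading terms of \eqref{pol} therefore give $s\,y_0=-\rho_0A/H(\zeta)$, and $y_0$ has a simple pole. It follows that $\rho_0(\xi,\zeta)A=0$ on $S\cap\{s=0\}$. But on this set $(\xi,\zeta)$ runs through an open subset of $V^\Pi$, where $\rho_0|_{\ker\sigma}\not\equiv0$. This contradiction proves (iii)$\Rightarrow$(ii) and completes the proof of Theorem \ref{Th1}.

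\section{Second order equations and hydrodynamic reductions}\label{S4}

\subsection{Scalar equations of second order}

Here $H=g^{ij}\xi_i\xi_j=g(\xi,\xi)$ has rank at least 4.

\begin{proposition}\label{Psemi}
A transparent equation is contact equivalent to a semilinear one near a generic point.
\end{proposition}

\begin{proof}
The ideal $(H(\xi),H(\eta),g(\xi,\eta))\subset\CC[\xi,\eta]$ is a complete intersection. All its components project onto the cone of $\xi$, by a dimension count, so it is radical by Lemma \ref{Lsec}. Therefore the division in Proposition \ref{Pref} can be carried out with coefficients polynomial in $\xi$. For $Lv=0$ it gives
\begin{equation}\label{gauge}
\delta_vH=\{Z(v),H\}+c(v)H,\qquad Z(v)=Z^i(v)\xi_i,\qquad Z^i(v)=N^{ij}v_j+n^iv .
\end{equation}
The second order symbol $F_{u_{ij}u_{kl}}\xi_i\xi_j\eta_k\eta_l$ of $h$ is symmetric in $\xi$ and $\eta$. Hence $N^{ij}=N^{ji}$.

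Regard $Z^i=N^{ij}\omega_j+n^i\omega$ as 1-forms on the prolonged equation, where $\omega=du-u_jdx^j$ and $\omega_j=du_j-u_{jk}dx^k$. Regard $\delta$ as the vertical differential, and let $D_k$ be the total derivatives. Applying $\delta$ to \eqref{gauge} gives
\[
\{\Omega^i\xi_i,H\}\equiv0\mod H,\qquad\text{where }\Omega^i=\delta Z^i-Z^k\wedge D_kZ^i .
\]
Here $\Omega$ is a bidifferential operator on pairs of solutions of $Lv=0$. If it were nonzero, we could reduce it modulo $L$ until its principal symbol $\Omega_0$ is nonzero on $\Sigma\times\Sigma$. Evaluation on two waves would give $g(\xi,\eta_1+\eta_2)\,\Omega^i_0(\eta_1,\eta_2)\xi_i=0$ for all $\xi,\eta_1,\eta_2\in\Sigma$, which is impossible. So $\Omega=0$.

The forms $\vartheta^i=dx^i+Z^i$ now satisfy $d\vartheta^i=\vartheta^k\wedge D_kZ^i$. By the Frobenius theorem they have independent first integrals $\tilde x^1,\dots,\tilde x^d$. Since the $\vartheta^i$ are combinations of $dx^j,du,du_j$, these are functions on $J^1$.

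The symmetry of $N$ shows that $d\omega=dx^j\wedge\omega_j$ vanishes on $\{\omega=\vartheta^i=0\}$. So the $\tilde x^a$ are in involution, and they extend to contact coordinates $(\tilde x,\tilde u,\tilde p)$. We have $\delta\tilde x^a=Z^iD_i\tilde x^a$. Thus \eqref{gauge} says that the conformal class of the transformed symbol $g^{ij}D_i\tilde x^aD_j\tilde x^b$ is constant along $\{\vartheta^i=0\}$, that is, it depends on $\tilde x$ only. Each fiber of $\E\to J^1$ then has a constant normal direction $\tilde g^{ab}(\tilde x)$, so the equation is semilinear.
\end{proof}

\begin{proposition}\label{Plin}
A semilinear equation $g^{ij}(x)u_{ij}=f(x,u,p)$, $p=\p u$, which satisfies the $3$-wave condition is linearizable by a point transformation.
\end{proposition}

\begin{proof}
The second variation of $f$ has symbol $f_{pp}(\zeta,\zeta')+f_{up}\cdot(\zeta+\zeta')+f_{uu}$. Suppose that it is nonzero, and let $b(\zeta,\zeta')$ be its top homogeneous part, of degree $\mu$. We claim that $b(\eta,\eta)=0$ for all $\eta\in\Sigma$.

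Superpose three waves of a complete family, and put $\zeta_i=k_i\eta_i$ and $\zeta=\zeta_1+\zeta_2+\zeta_3$. The term of $a_{ij}$ of top degree $\mu-2$ is $b(\zeta_i,\zeta_j)a_i^{(0)}a_j^{(0)}/2g(\zeta_i,\zeta_j)$. In the equation for $a_{123}$, the summands containing the $a_{ij}$ have degree at most $2\mu-2$, and the other sources are holomorphic for $k_i\neq0$. So the terms of $a_{123}$ of degree above $2\mu-4$ can have poles only on $H(\zeta)=0$. By elasticity they have none. The equation in degree $2\mu-2$ then shows that the restriction of
\[
\sum_{\rm cyclic}\frac{b(\zeta_1,\zeta_2)\,b(\zeta_1+\zeta_2,\zeta_3)}{g(\zeta_1,\zeta_2)}
\]
to $H(\zeta)=0$ is holomorphic.

Let $\eta\in\Sigma$ be generic. As the rank is at least 4, there are null covectors $e,e'$ orthogonal to $\eta$ with $g(e,e')=1$. Consider the point
\[
\zeta_1=\tfrac12\eta+te,\qquad\zeta_2=\tfrac12\eta-te,\qquad\zeta_3=\eta+te'.
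\]
There $g(\zeta_1,\zeta_2)=0$ and $g(\zeta_1,\zeta_3)=-g(\zeta_2,\zeta_3)=t^2$. So for $t\ne0$ we have $H(\zeta)=0$ and $\p_{k_1}H(\zeta)\ne0$. In particular $g(\zeta_1,\zeta_2)$ does not vanish identically on the hypersurface $H(\zeta)=0$. Only one denominator of the sum vanishes at our point, so $b(\zeta_1,\zeta_2)\,b(\eta,\zeta_3)=0$. Letting $t\to0$ proves the claim.

It follows that $f_{p_ip_j}=2cg^{ij}$ for some function $c$. The symmetry of $f_{p_ip_jp_k}$ gives $c=c(x,u)$. A substitution $\tilde u(x,u)$ with $\tilde u_{uu}=-c\,\tilde u_u$ makes $f$ affine in $p$. The claim, applied to the new equation, gives first $f_{up}=0$ and then $f_{uu}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
A contact transformation sends waves to waves. It sends \eqref{sup} to a superposition whose coefficients are differential polynomials in the $e^{\Phi_J}a_J$, because Taylor expansions in $\ve$ terminate. So the $n$-wave conditions are contact invariant. They hold trivially for linear equations.

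If $\E$ is contact equivalent to a semilinear equation, Proposition \ref{Plin} applies. If not, $\E$ is refracting by Proposition \ref{Psemi}, and Theorem \ref{Th1} applies. For a quadric of rank $r$ the form $\II$ has rank $r-2$, so a dLp forces $r=4$.

Finally, let the equation be real with a Lorentzian symbol of rank 4. The decomposition \eqref{dec} can be chosen real, and complex conjugation interchanges the two rulings. In case (b), Section \ref{S33} shows that $\rho_0$ is nonzero on exactly one of the two corresponding components of $V$. This is impossible for a real $\rho_0$.
\end{proof}

\subsection{Hydrodynamic reductions}

We write \eqref{hom} as a first order system $dU\in\g_U$ for a map $U$ to a manifold $\mathcal U$. Here $\g_U\subset T_U\mathcal U\otimes T^*$ consists of the symmetric tensors of degree $\nu+1$ annihilated by the prolonged symbol. For $\eta\ne0$,
\[
b\otimes\eta\in\g_U\iff b\in K_\eta:=\eta^\nu\otimes\ker\sigma(\eta).
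\]
An \emph{$N$-component reduction} consists of $U(R^1,\dots,R^N)$ and characteristic covectors $\eta_i(R)$ such that, with $\p_i=\p/\p R^i$,
\begin{equation}\label{GT}
\p_iU\in K_{\eta_i},\qquad \p_j\eta_i=\gamma_{ij}\eta_j\quad(i\ne j).
\end{equation}
The system $dR^i\wedge\eta_i(R)=0$ is then solvable with arbitrary data on a generic line \cite{Ts}, and $U(R(x))$ solves \eqref{hom}. The commutativity condition is usually written as $\p_j\eta_i=\gamma_{ij}\eta_j+\mu_{ij}\eta_i$. Cross-differentiation gives $\p_l\mu_{ij}=\p_j\mu_{il}$, so a rescaling of $\eta_i$ removes $\mu_{ij}$. The system is \emph{hydrodynamically integrable} if generic data on the coordinate axes extend to a reduction, for every $N$. Up to reparametrization these data are $(d-2)N$ functions of one variable \cite{FKh}.

By a solution on the \emph{$N$-cube} we mean $U(R)$ modulo all the $(R^i)^2$, together with $\eta_i(R)$ modulo these and $R^i$, satisfying \eqref{GT} to the order to which it is defined. For generic initial values $(U,\eta_i,b_i=\p_iU)$, differentiation of $H(\eta_i)=0$ gives
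\[
\gamma_{ij}=\gamma(\eta_i;\eta_j,b_j),\qquad\text{where}\quad\gamma(\xi;\eta,b)=-\frac{\p_bH(\xi)}{s(\xi,\eta)} .
\]
Moreover $\p_i\p_jU$ is determined modulo $K_{\eta_i}$ and modulo $K_{\eta_j}$, hence uniquely. So solvability on the 2-cube means that \eqref{GT} prescribes $\p_j(\eta_i,b_i)$ for $j\neq i$. Solvability on the 3-cube means that these prescriptions are compatible. By Darboux's theorem, a compatible system of this type has a unique solution with $(\eta_i,b_i)$ given on the $i$-th axis. We thus have the known criterion \cite{FKh,C}: \emph{hydrodynamic integrability is solvability on the $3$-cube for generic initial values.}

A solution on a cube, $N\le3$, gives a superposition of the plane waves $k_i^{-\nu}a_ie^{k_i\eta_i\cdot x}$, where $b_i=\eta_i^\nu\otimes a_i$, on a solution with constant $U$. Namely, define inductively
\begin{equation}\label{R}
R^i=\ve_i\exp(k_i\varphi_{i,\ve}),\qquad d\varphi_{i,\ve}=\eta_i(R)\mod\ve_i .
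\end{equation}
The forms $\eta_i(R)$ are closed by \eqref{GT}, since $dR^j=k_jR^j\eta_j(R)$. The coefficients of the $R^i$ are Laurent polynomials of degree 0. The map $U(R(x))$ solves $dU\in\g_U$. It equals $\p^\nu u_\ve$, because $K_\zeta=0$ for non-characteristic $\zeta$.

Given a solution on the 2-cube and a generic $\xi\in\Sigma$, put $\gamma_i=\gamma(\xi;\eta_i,b_i)$. The equations $\p_j\xi(R)\parallel\eta_j(R)$, together with $H=0$ on the two axes, have the unique solution
\[
\xi(R)=\xi+R^1\gamma_1\eta_1+R^2\gamma_2\eta_2+R^1R^2(\gamma_1\gamma_{12}\eta_2+\gamma_2\gamma_{21}\eta_1).
\]
It satisfies $H(U(R),\xi(R))=c\,R^1R^2$, where
\begin{equation}\label{c}
c=H_{\xi\xi}(\eta_1,\eta_2)\gamma_1\gamma_2+c_1\gamma_1+c_2\gamma_2+c_0
\end{equation}
and $c_0,c_1,c_2$ are polynomial in $\xi$. Under \eqref{R} the form $\xi(R)$ is closed. Its primitive $\psi'$ has Laurent coefficients, and the perturbed phase of Section \ref{S31} is
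\begin{equation}\label{psic}
\psi_\ve=\psi'-\frac{c\,\ve_1\ve_2\,e^{\Phi_{12}}}{k_1s_1+k_2s_2}.
\end{equation}

\begin{proposition}\label{Phyd1}
The $3$-wave condition implies hydrodynamic integrability.
\end{proposition}

\begin{proof}
We treat $N=2$ and then $N=3$, assuming a solution on all proper faces of the cube. For $N=3$, Lemma \ref{Leik} and \eqref{psic} give $c=0$. So in both cases each $\eta_i$ is defined and characteristic on the face $R^i=0$, and \eqref{R} makes sense.

Extend $U$ arbitrarily from the faces to a map $\tilde U(R)$ with values in $\mathcal U$. Then $\p_i\tilde U\equiv e_i\prod_{j\ne i}R^j$ modulo $K_{\eta_i}$ and $R^i$, with constant vectors $e_i$. The true superposition is $\tilde U(R)+\beta(k)R^1\cdots R^N$. By elasticity $\beta$ is a Laurent polynomial, homogeneous of degree 0. The equation $dU\in\g_U$ reads
\begin{equation}\label{beta}
\beta\otimes\sum_ik_i\eta_i+\sum_ik_i\,e_i\otimes\eta_i\in\g_U .
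\end{equation}

We claim that $\beta$ has no poles. For $N=3$ this is because $\sum k_j\eta_j$ is non-characteristic at a generic point of $k_i=0$. For $N=2$, let $\beta'\neq0$ be the leading coefficient of a pole at $k_2=0$. Then \eqref{beta} gives $(\beta'+t\beta'')\otimes(\eta_1+t\eta_2)\in\g_U$ modulo $t^2$, for some $\beta''$. So $H(\eta_1+t\eta_2)=O(t^2)$, whereas $s(\eta_1,\eta_2)\ne0$. The case $k_1=0$ is symmetric.

Hence $\beta$ is constant, and \eqref{beta} gives $\beta+e_i\in K_{\eta_i}$ for each $i$. Thus $\tilde U+\beta R^1\cdots R^N$ is a solution on the cube.
\end{proof}

\begin{proposition}\label{Phyd2}
A refracting hydrodynamically integrable system has a dLp.
\end{proposition}

\begin{proof}
Solutions on the 3-cube with $\eta_3=\xi$ show that $c=0$.

\smallskip

\emph{Step 1: $\gamma$ has a pole along $V$.} Suppose not. The function $\p_bH$ is the order $\nu$ symbol of $h$. So Lemma \ref{Ldiv} gives \eqref{dec} with $\cX$ homogeneous of order $\nu-1$ and with coefficients depending only on $(U,\xi)$. Then $\rho$ is homogeneous of order $\nu-1$, and its coefficients are linear in $dU$. If $\nu=0$, then $\cX=\rho=0$.

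Consider two plane waves. Let $v$ and $\dot\psi$ be the coefficients of $\ve_2$ in $u_\ve$ and $\psi_\ve$. On the background $u+\ve_1v_1$ we have $G(\dot\psi+\cX v)=-\rho(v)$. The expression $\dot\psi+\cX v$ vanishes at $\ve_1=0$. Its coefficient $B$ at $\ve_1e^{\Phi_{12}}$ is a Laurent polynomial by \eqref{R} and \eqref{psic}, and it satisfies
\[
(k_1s_1+k_2s_2)B=-k_1k_2^{-1}\,\rho|_{dU=b_1\otimes\eta_1}(\eta_2^{\nu-1}\otimes a_2).
\]
The right hand side is a monomial in $k$, so it must vanish. By the first part of Lemma \ref{Ldiv}, the tensors $b_1\otimes\eta_1$ span $\g_U$, and the tensors $\eta_2^{\nu-1}\otimes a_2$ span $S^{\nu-1}T^*\otimes\CC^m$. So $\rho=0$, contrary to refraction.

\smallskip

\emph{Step 2: the ruling.} Multiply \eqref{c} by $s_1s_2$ and restrict to $s_1=s_2=0$. This gives $\II_\xi(\eta_1,\eta_2)\,\p_{b_1}H\,\p_{b_2}H=0$ whenever the pair $(\eta_1,\eta_2)$ is generic. As in Proposition \ref{Pchir}, Lemma \ref{Lnull} applies to the components along which $\gamma$ has a pole. Steps 1 and 2 of Section \ref{S32}, with $\gamma$ in place of $\chi$, now give a ruling such that $\gamma(\,\cdot\,;\eta,b)$ is linear on $\Pi_\la^\perp$. By analytic continuation this holds for all generic $(\la,\eta)$.

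\smallskip

\emph{Step 3: zero curvature on reductions.} On any reduction consider the equations
\begin{equation}\label{par}
\p_j\xi=\gamma(\xi;\eta_j,\p_jU)\,\eta_j,\qquad\xi\in\Sigma_{U(R)} .
\end{equation}
They are compatible because $c=0$. Differentiating $\langle\xi,X\rangle=\langle\xi,Y\rangle=0$ along a solution shows that $q_X\p_j\la$ and $q_Y\p_j\la$ are both linear in $\xi\in\Pi_\la^\perp$. Since $q_X,q_Y$ are independent, $\p_j\la$ depends only on $(R,\la)$.

Thus each initial value of $\la$ gives a function $\la(R)$ such that $\Pi^\perp_{\la(R)}$ is spanned by solutions of \eqref{par}. On a solution $U(R(x))$ these are closed 1-forms, because $d\xi=\sum_jdR^j\wedge\p_j\xi=0$. So the distributions $\Pi_{\la(R(x))}$ are integrable. The graphs of the functions $\la(R(x))$ foliate $\hat M$ and define an integrable lift of $\Pi$.

\smallskip

\emph{Step 4: all solutions.} The zero-curvature condition involves only $\la$ and the 2-jet of $U$. At a point of a solution $U(R(x))$ we have
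\[
\p U=\sum_ir_i\,b_i\otimes\eta_i,\qquad \p^2U=\sum_ir_i'\,b_i\otimes\eta_i^2+(\text{terms determined by the }r_i),
\]
where $r_i,r_i'$ are arbitrary. By Lemma \ref{Ldiv}, for large $N$ the tensors $b_i\otimes\eta_i$ span $\g_U$, and the tensors $b_i\otimes\eta_i^2$ span its prolongation. So every 2-jet of a solution over a generic $U$ occurs, and the curvature vanishes identically.
\end{proof}

Theorem \ref{Th3} follows from Theorem \ref{Th1} and Propositions \ref{Phyd1} and \ref{Phyd2}.

\section{Outlook}\label{S5}

Within the class \eqref{H}, the ruling of the characteristic cone, the rank bound and the zero-curvature condition all follow from elastic interaction of three waves. We indicate what is not covered.

The first case is that of developable cones, which includes all systems in 3D. There the tangent sections are not reduced, and a ruling does not determine its lift. One would have to recover the Weyl connection from the polar part of the delay. The second case is that of multiple characteristics, such as those of the master equation in \cite{KM}, where some polarizations may refract and others may not. Transparent systems other than scalar second order equations are not classified here. Finally, our waves are formal series, and we make no claim about the singularities of actual solutions.

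\begin{thebibliography}{DFKN}

\bibitem[BC]{BC} P. Benincasa, F. Cachazo, \emph{Consistency conditions on the S-matrix of massless particles}, arXiv:0705.4305.

\bibitem[C]{C} D. M. J. Calderbank, \emph{Hydrodynamic integrability via geometry}, arXiv:2109.02727.

\bibitem[CK]{CK} D. M. J. Calderbank, B. Kruglikov, \emph{Integrability via geometry: dispersionless differential equations in three and four dimensions}, Comm. Math. Phys. 382 (2021); arXiv:1612.02753.

\bibitem[DFKN]{DFKN} B. Doubrov, E. V. Ferapontov, B. Kruglikov, V. Novikov, \emph{On the integrability in Grassmann geometries: integrable systems associated with fourfolds in Gr(3,5)}, arXiv:1503.02274.

\bibitem[FKh]{FKh} E. V. Ferapontov, K. R. Khusnutdinova, \emph{Hydrodynamic reductions of multi-dimensional dispersionless PDEs: the test for integrability}, J. Math. Phys. 45 (2004); arXiv:nlin/0312015.

\bibitem[FK]{FK} E. V. Ferapontov, B. Kruglikov, \emph{Dispersionless integrable systems in 3D and Einstein--Weyl geometry}, J. Differential Geom. 97 (2014); arXiv:1208.2728.

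\bibitem[FKN]{FKN} E. V. Ferapontov, B. Kruglikov, V. Novikov, \emph{Integrability of dispersionless Hirota type equations and the symplectic Monge--Amp\`ere property}, arXiv:1707.08070.

\bibitem[Ga]{Ga} O. Gabber, \emph{The integrability of the characteristic variety}, Amer. J. Math. 103 (1981), 445--468.

\bibitem[GLS]{GLS} A. Guevara, A. Lupsasca, D. Skinner, A. Strominger, K. Weil, \emph{Single-minus graviton tree amplitudes are nonzero}, arXiv:2603.04330.

\bibitem[La]{La} P. D. Lax, \emph{Asymptotic solutions of oscillatory initial value problems}, Duke Math. J. 24 (1957), 627--646.

\bibitem[OS]{OS} A. V. Odesskii, V. V. Sokolov, \emph{Integrable (2+1)-dimensional systems of hydrodynamic type}, Theoret. and Math. Phys. 163 (2010), 549--586.

\bibitem[RR]{RR} J. Rauch, M. Reed, \emph{Singularities produced by the nonlinear interaction of three progressing waves; examples}, Comm. Partial Differential Equations 7 (1982), 1117--1133.

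\bibitem[RS]{RS} A. A. Rosly, K. G. Selivanov, \emph{On amplitudes in self-dual sector of Yang--Mills theory}, Phys. Lett. B 399 (1997), 135--140.

\bibitem[SW]{SW} A. S\'a Barreto, Y. Wang, \emph{Singularities generated by the triple interaction of semilinear conormal waves}, arXiv:1809.09253.

\bibitem[Sr]{Sr} M. Serrani, \emph{Light-front approach to 4d massless higher-spin interactions}, arXiv:2607.28183.

\bibitem[Ts]{Ts} S. P. Tsarev, \emph{The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method}, Math. USSR Izv. 37 (1991), 397--419.

\bibitem[KM]{KM} B. Kruglikov, O. Makhmali, \emph{Zero-curvature subconformal structures and dispersionless integrability in dimension five}, arXiv:2307.04279.

\bibitem[ZS]{ZS} V. E. Zakharov, E. I. Schulman, \emph{On additional motion invariants of classical Hamiltonian wave systems}, Physica D 29 (1988), 283--320.

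\end{thebibliography}

\end{document}
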